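# A short proof of the Hofmann–Martell theorem on big pieces of chord-arc domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofmann and Martell proved that an open set with uniformly rectifiable boundary which satisfies the weak local John condition has interior big pieces of chord-arc domains. We deduce this directly from the bilateral weak geometric lemma. One random choice selects a large family of carrot paths that stay together at every scale, and a neighbourhood of this family is the required domain. No corona decomposition, extrapolation of Carleson measures or gluing of domains is needed.

## 1. Introduction

### Definitions

Throughout, $\Omega\subset\mathbb R^{n+1}$, $n\ge1$, is open and not necessarily connected. We write $E=\partial\Omega$, $\sigma=H^n|_E$, and $\delta(Z)=\operatorname{dist}(Z,E)$ for $Z\in\mathbb R^{n+1}$. Balls are open, and $[P,P']$ denotes a segment. Along a given path, $\ell(P,Z)$ is the arclength from $P$ to $Z$. For an open set $D$, put $\delta_D(Z)=\operatorname{dist}(Z,\mathbb R^{n+1}\setminus D)$.

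The set $E$ is *Ahlfors–David regular* (ADR) if $\sigma(B(x,r))\approx r^n$ for $x\in E$ and $0<r<\operatorname{diam}E$. The upper bound then holds for all balls. It is *uniformly rectifiable* (UR) if, in addition, each such $E\cap B(x,r)$ shares measure at least $cr^n$ with a $C$-Lipschitz image of a ball of radius $r$ in $\mathbb R^n$.

An open set $D$ has *corkscrews* if $D\cap B(x,r)$ contains a ball of radius $cr$ whenever $x\in\partial D$ and $0<r<\operatorname{diam}\partial D$. It has *Harnack chains* if any $P,P'\in D$ are joined by a chain of consecutively intersecting balls $B\subset D$ with $\operatorname{diam}B\approx\operatorname{dist}(B,\partial D)$, whose number is bounded in terms of $|P-P'|/\min(\delta_D(P),\delta_D(P'))$. It is a *chord-arc domain* if it has Harnack chains, both $D$ and $\mathbb R^{n+1}\setminus\overline D$ have corkscrews, and $\partial D$ is ADR.

A *$\lambda$-carrot path* from $y\in E$ to $X\in\Omega$ is a path in $\Omega\cup\{y\}$ along which $\delta(Z)\ge\lambda\,\ell(y,Z)$. Given $R\ge2$, let $\Delta_X=E\cap B(X,R\delta(X))$. We consider two conditions on $\Omega$, with constants independent of $X$.

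* **Weak local John condition (WLJ).** For every $X\in\Omega$ there is a Borel set $F\subset\Delta_X$ with $\sigma(F)\ge\theta\sigma(\Delta_X)$, each point of which is joined to $X$ by a $\lambda$-carrot path.
* **Interior big pieces of chord-arc domains (IBPCAD).** For every $X\in\Omega$ with $\delta(X)<\operatorname{diam}E$ there is a chord-arc domain $\Omega_X\subset\Omega$ such that $B(X,\eta\delta(X))\subset\Omega_X$, $\operatorname{diam}\Omega_X\le C\delta(X)$, and $\sigma(\partial\Omega_X\cap\Delta_X)\ge\eta\sigma(\Delta_X)$.

### Results

**Theorem 1** (Hofmann–Martell). *Let $\Omega$ be an open set with ADR boundary $E$.*

*(a) If $E$ is UR and $\Omega$ satisfies WLJ, then $\Omega$ satisfies IBPCAD.*

*(b) If $\Omega$ satisfies IBPCAD, then it satisfies WLJ. If $\Omega$ also has corkscrews, then $E$ is UR.*

This is [HM, Theorem 1.3], with one necessary correction. There the implication "IBPCAD $\Rightarrow$ UR" is stated without assuming corkscrews, and in that generality it is false, even for connected sets (Section 6). The substance of the theorem is (a), which we prove with no additional hypothesis. The correction does not affect the characterization of $L^p$ solvability of the Dirichlet problem in [HM, AHMMT], where corkscrews are assumed.

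We obtain (a) from a statement about a single point.

**Theorem 2.** *Let $E=\partial\Omega$ be UR, let $0<\lambda<1$ and $\theta>0$, and let $X\in\Omega$ with $\delta(X)<\operatorname{diam}E$. Let $F\subset E$ be a Borel set with $\sigma(F)\ge\theta\,\delta(X)^n$, each point of which is joined to $X$ by a $\lambda$-carrot path. Then there is a chord-arc domain $D$ with*
$$B(X,\delta(X)/C)\subset D\subset\Omega\cap B(X,C\delta(X)),\qquad \sigma(F\cap\partial D)\ge e^{-C/\theta}\sigma(F).$$
*The constant $C$ and the chord-arc constants of $D$ depend only on $n$, $\lambda$ and the ADR and UR constants of $E$.*

### Previous work and what is new

The only earlier proof of Theorem 1(a) that I know is that of [HM], published in [AHMMT]. It starts from the bilateral corona decomposition of [HMM] and the theorem, also from [HMM], that the associated sawtooth regions are chord-arc. It then glues chord-arc domains together in a two-parameter induction, based on the extrapolation lemma of [HM14]. Azzam [Az] had obtained very big pieces of chord-arc domains under the stronger hypothesis of semi-uniformity. Recently, Capdevila Jové [Ca] showed that WLJ follows from a formally weaker condition when $E$ is UR. He quotes [AHMMT] for the passage to IBPCAD.

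The contribution of this paper is a simpler proof.

* The two-parameter induction is replaced by one averaging argument (Proposition 5).
* The domain is defined in one step, and every chord-arc property is checked directly.
* The only fact about UR sets used for Theorem 2 is the bilateral weak geometric lemma, which is already an ingredient of the bilateral corona decomposition.

In addition, the chord-arc constants do not depend on $\theta$, whereas those in [HM] do.

Several ideas have precedents. Paying a bounded factor for each bad scale is in the spirit of Jones's coding argument [J]. Tapiola and Tolsa [TT] use flat scales to connect non-tangential paths. Step 2 below and its use for exterior corkscrews follow [AHMNT]. Our domain is a variant of the unions of fattened Whitney cubes in [HM14, HMM].

In Sections 2–4, constants depend only on the parameters listed at the end of Theorem 2, and never on $\theta$. We put
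$$r_k=3^{-k},\qquad L=1/\lambda.$$

## 2. Flat scales

For $x\in E$ and $t>0$, let
$$b\beta(x,t)=\inf_H\ \frac1t\Big(\sup_{y\in E\cap B(x,t)}\operatorname{dist}(y,H)+\sup_{Z\in H\cap B(x,t)}\delta(Z)\Big),$$
where $H$ ranges over hyperplanes. We use the following theorem of David and Semmes [DS, Part I, Theorem 2.4].

**Bilateral weak geometric lemma.** *If $E$ is UR, then for all $\tau>0$, $x_0\in E$ and $r>0$,*
$$\int_{B(x_0,r)}\int_0^r\mathbf 1_{\{b\beta(x,t)\ge\tau\}}\,\frac{dt}{t}\,d\sigma(x)\le C_\tau r^n.$$

Let $0<\varepsilon<1$. Call $(x,r)\in E\times(0,\infty)$ *$\varepsilon$-flat* if there is a hyperplane $H$ with
$$|\delta(Z)-\operatorname{dist}(Z,H)|\le\varepsilon r\qquad\text{for all }Z\in B(x,r/\varepsilon).\tag{1}$$
For fixed $r$, such points $x$ form a closed set. Let $N_\varepsilon(x,r)$ be the number of $k\in\mathbb Z$ such that $r_k\le r$ and $(x,r_k)$ is not $\varepsilon$-flat.

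**Lemma 3.** *If $E$ is UR, then $\int_B N_\varepsilon(x,r)\,d\sigma(x)\le C_\varepsilon r^n$ for every ball $B$ of radius $r$.*

*Proof.* Suppose $b\beta(x,t)<\varepsilon^2/4$ for some $t\in I_k=[2r_k/\varepsilon,4r_k/\varepsilon]$. Then for some $H$ both suprema above are at most $\varepsilon r_k$. If $Z\in B(x,r_k/\varepsilon)$, the points of $E$ and of $H$ nearest to $Z$ lie in $B(x,t)$. Hence $(x,r_k)$ is $\varepsilon$-flat. The intervals $I_k$ are disjoint, so
$$N_\varepsilon(x,r)\log2\le\int_0^{4r/\varepsilon}\mathbf 1_{\{b\beta(x,t)\ge\varepsilon^2/4\}}\,\frac{dt}t.$$
Integrate over $B$. ∎

**Lemma 4.** *Let $(x,r)$ be $\varepsilon$-flat, with hyperplane $H$. Suppose $P$ and $P'$ are joined by a path in $B(x,r/\varepsilon)$ on which $\delta>\varepsilon r$. Then they lie on the same side of $H$, and*
$$\delta\ge\min(\delta(P),\delta(P'))-2\varepsilon r\quad\text{on }[P,P'].$$

*Proof.* By (1), the path misses $H$. Hence $\operatorname{dist}(\cdot,H)$ is affine on $[P,P']$. Apply (1) at the endpoints and along the segment. ∎

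The lower bound in Lemma 4 depends only on the endpoints of the path. We can therefore apply it at many successive scales with no accumulated loss.

## 3. Choosing paths that stay together

We begin the proof of Theorem 2. Rescale so that $\delta(X)=1<\operatorname{diam}E$.

A $\lambda$-carrot path ending at $X$ has length between $1$ and $L$. Parametrized on $[0,1]$ with constant speed, it belongs to the family of $L$-Lipschitz maps $\gamma$ with
$$\gamma(0)\in E,\qquad\gamma(1)=X,\qquad\delta(\gamma(t))\ge\lambda t.$$
This family is compact by the Arzelà–Ascoli theorem, and a continuous surjection between compact metric spaces has a Borel right inverse [FM]. So we can choose, Borel measurably in $y\in F$, a member $\gamma_y$ with $\gamma_y(0)=y$. Write
$$y_k=\gamma_y(r_k),\qquad k\ge0.$$
Thus $y_0=X$, $|y_k-y|\le Lr_k$ and $\delta(y_k)\ge\lambda r_k$. In particular, $F\subset\overline B(X,L)$.

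The difficulty is that the paths to two nearby points may approach $E$ from different sides. At a flat scale, Lemma 4 prevents two paths from separating. At the remaining scales, which are few, we force them through a common small cube.

**Proposition 5.** *There is a Borel set $G\subset F$ with $\sigma(G)\ge e^{-C/\theta}\sigma(F)$ such that, for all $k\ge0$ and $y,z\in G$,*
$$|y-z|\le2Lr_k\quad\Longrightarrow\quad\delta\ge\tfrac12\lambda r_k\ \text{ on }[y_k,z_k].\tag{2}$$

*Proof.* Let $\varepsilon=\lambda/6$. Say that $k\ge1$ is *bad for $y$* if $(y,r_k)$ is not $\varepsilon$-flat.

For each $k\ge1$, partition $\mathbb R^{n+1}$ into a grid of half-open cubes of diameter $\lambda r_k/2$, called *$k$-cells*. At most $M=M(n,\lambda)$ of them meet any ball $\overline B(y,3Lr_k)$. Mark all cells of all generations independently, each with probability $1/2$. Let $G$ be the set of $y\in F$ with the following property:

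> For every $k$ that is bad for $y$, exactly one $k$-cell meeting $\overline B(y,3Lr_k)$ is marked, and this cell contains $y_k$.

This condition is jointly measurable in $y$ and the marks. For fixed $y$, it prescribes at most $MN_\varepsilon(y,1)$ marks. Lemma 3 gives $\int_FN_\varepsilon(y,1)\,d\sigma\le C$, and $\sigma(F)\ge\theta$. By Fubini's theorem and Jensen's inequality,
$$\mathbb E\,\sigma(G)\ge\int_F2^{-MN_\varepsilon(y,1)}\,d\sigma(y)\ge e^{-C/\theta}\sigma(F).$$
Fix a marking for which $\sigma(G)$ is at least this large.

We prove (2) by induction on $k$. It holds for $k=0$, since $y_0=z_0=X$. Let $k\ge1$, and let $y,z\in G$ satisfy $|y-z|\le2Lr_k$.

Suppose $k$ is bad for both $y$ and $z$. Then the $k$-cell containing $z_k$ is marked and meets $\overline B(y,3Lr_k)$, so it also contains $y_k$. Hence $|y_k-z_k|\le\lambda r_k/2$, and (2) follows from $\delta(y_k)\ge\lambda r_k$.

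Otherwise we may assume, by symmetry, that $(y,r_k)$ is $\varepsilon$-flat. Follow $\gamma_y$ from $y_k$ to $y_{k-1}$, then the segment $[y_{k-1},z_{k-1}]$, then $\gamma_z$ from $z_{k-1}$ to $z_k$. This path lies in $\overline B(y,5Lr_k)\subset B(y,r_k/\varepsilon)$. On it $\delta\ge\lambda r_k$, by the carrot condition and the induction hypothesis. Lemma 4 gives $\delta\ge(\lambda-2\varepsilon)r_k\ge\lambda r_k/2$ on $[y_k,z_k]$. ∎

## 4. The chord-arc domain

### Construction

We build the domain from cubes that either overlap substantially or are well separated. For $s>0$, an *$s$-box* is an open cube
$$s\big(2m+(0,3)^{n+1}\big),\qquad m\in\mathbb Z^{n+1}.$$
Every ball of radius $s/2$ lies in an $s$-box.

**Lemma 6.** *There is a partition of $\mathbb R^{n+1}$ into cubes of side $s$, called $s$-bricks, such that every $3^is$-box with $i\ge0$ is a union of $s$-bricks. Any two such boxes either share an $s$-brick or are at distance at least $s$.*

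*Proof.* Take $s=1$. Each box in question is a product of intervals $(a,b)$ with $a$ even and $b$ odd. Two disjoint intervals of this kind are at distance at least $1$. Each is a union of members of the partition of $\mathbb R$ into the intervals $(2m,2m+1)$ and $[2m+1,2m+2]$. Let the bricks be the products of members of this partition. ∎

Let $A=8L$. For $k\ge0$, a *$k$-path* is a path of length at most $Ar_k$ that starts at $y_k$ for some $y\in G$, and on which $\delta\ge r_k/A$. Let $S_k$ be the union of all $k$-paths. By the carrot condition and (2), for $y,z\in G$ we have
$$\gamma_y([r_{k+1},r_k])\subset S_k,\qquad\text{and}\qquad[y_k,z_k]\subset S_k\ \text{ if }|y-z|\le2Lr_k.\tag{3}$$

Put $s_k=r_k/(6A\sqrt{n+1})$, so that an $s_k$-box has diameter $r_k/(2A)$. Let $\mathcal Q_k$ be the family of $s_k$-boxes that contain $B(W,s_k/2)$ for some $W\in S_k$. Define
$$D=\bigcup_{k\ge0}\ \bigcup_{Q\in\mathcal Q_k}Q.$$
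Directly from the definitions,
$$\delta_D\ge s_k/2\quad\text{on }S_k,\tag{4}$$
$$\frac{r_k}{2A}\le\delta(Z)\le\operatorname{dist}(Z,G)\le2Ar_k\quad\text{for }Z\in\overline Q,\ Q\in\mathcal Q_k.\tag{5}$$

Hence $B(X,s_0/2)\subset D\subset B(X,C)$. Also $D$ misses $E$, so $\delta_D\le\delta$. Since $y_k\to y$, we have $G\subset\partial D$. Step 1 will show that $D$ is connected, and therefore $D\subset\Omega$.

To finish the proof of Theorem 2, it remains to show that $D$ is chord-arc.

### Step 1. Interior corkscrews and Harnack chains

We show that $D$ is a uniform domain: *any distinct $P,P'\in D$ are joined by a path of length $\lesssim|P-P'|$ on which*
$$\delta_D(Z)\gtrsim\min\big(\ell(P,Z),\ell(Z,P')\big).\tag{6}$$
We use the following consequence of convexity. If a box $Q$ contains $P$ and $B(W,s)$, then
$$B\big(P+t(W-P),\,ts\big)\subset Q\qquad(0<t\le1).\tag{7}$$

Let $P\in Q\in\mathcal Q_k$ and $P'\in Q'\in\mathcal Q_j$, with $k\le j$, and put $\rho=|P-P'|$. By (5),
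$$r_k\lesssim\delta(P)\le\delta(P')+\rho\lesssim r_j+\rho.$$

*Case $\rho\le s_j/4$.* Then $r_k\approx r_j$, and by Lemma 6, $Q\cap Q'$ contains a ball $B(W,s_j/2)$. Put
$$t=4\rho/s_j,\qquad P_1=P+t(W-P),\qquad P_1'=P'+t(W-P').$$
The polygonal path $P,P_1,P_1',P'$ has length $\lesssim\rho$. Its first and last segments satisfy (6), by (7). On the middle segment $\delta_D\ge\rho$, because $|P_1-P_1'|\le\rho$ and $B(P_1,2\rho)\subset Q$.

*Case $\rho>s_j/4$.* Then $r_k\lesssim\rho$. Choose $W\in S_k$ with $B(W,s_k/2)\subset Q$, and a $k$-path from some $y_k$ to $W$, where $y\in G$. Choose $W'$ and $z_j$ in the same way for $Q'$. Then $|y-z|\lesssim r_k+\rho\lesssim\rho$.

Let $m$ be the largest integer in $[0,k]$ with $|y-z|\le2Lr_m$. It exists because $|y-z|\le2L$. Either $m=k$ or $2Lr_{m+1}<|y-z|$, so $r_m\lesssim\rho$.

Travel from $P$ straight to $W$, then back along the $k$-path to $y_k$, then along $\gamma_y$ to $y_m$. This path has length $\lesssim r_m$, and $\delta_D(Z)\gtrsim\ell(P,Z)$ on each of its three pieces:

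* On the segment, this follows from (7).
* On the $k$-path, $\ell(P,Z)\lesssim r_k\lesssim\delta_D(Z)$ by (4).
* At $Z=\gamma_y(t)$ with $r_k\le t\le r_m$, we have $\ell(P,Z)\lesssim t\lesssim\delta_D(Z)$ by (3) and (4).

Join $P'$ to $z_m$ in the same way. Connect the two paths by $[y_m,z_m]$. This segment has length $\lesssim r_m$, and $\delta_D\gtrsim r_m$ on it by (3) and (4). This proves (6).

The two required properties follow in the usual way. Let $x\in\partial D$ and $0<r<\operatorname{diam}D$. Join a point of $D\cap B(x,r/8)$ to a point of $D\setminus B(x,r/2)$ by a path as above. Where it crosses $\partial B(x,r/4)$ we have $\delta_D\gtrsim r$, which gives a corkscrew.

For Harnack chains, consider the point at arclength $u$ from $P$ on the first half of the path from $P$ to $P'$. There
$$\delta_D\ge\max(cu,\delta_D(P)-u)\gtrsim u+\delta_D(P).$$
Walk along the path, taking a step of length $\delta_D(Z)/4$ from the current point $Z$. The midpoint is reached in $\lesssim\log(2+\rho/\delta_D(P))$ steps. Do the same from $P'$. The balls $B(Z,\delta_D(Z)/2)$ form a Harnack chain.

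### Step 2. At a flat scale, $D$ lies on one side

*There is $\varepsilon\in(0,\lambda/4]$, depending only on $n$ and $\lambda$, with the following property. Let $(x,r)$ be $\varepsilon$-flat, with hyperplane $H$. Let $P,P'\in\overline D\cap B(x,4Lr)$ satisfy $\delta(P),\delta(P')\ge\lambda r$. Then $P$ and $P'$ lie on the same side of $H$, and $\delta\ge\lambda r/2$ on $[P,P']$.*

Join $P$ and $P'$ to points of $D$ by segments of length at most $\lambda r/2$, and join those points by a path from Step 1. The total length is $\lesssim r$. On the two segments, $\delta\ge\lambda r/2$. On the middle part, at arclength $u$ from its nearer end,
$$\delta\ge\max(cu,\lambda r/2-u)\gtrsim r.$$
These constants depend only on $n$ and $\lambda$. So Lemma 4 applies when $\varepsilon$ is small enough, and it gives both assertions.

We fix this $\varepsilon$ for Steps 3 and 4. Since $\operatorname{diam}D\approx1$, it suffices in those steps to consider radii $r\le1$.

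### Step 3. Exterior corkscrews

Let $P\in\partial D$ and $0<r\le1$. We find a ball of radius $\gtrsim r$ in $B(P,r)\setminus D$. Being open, it also misses $\overline D$.

*Case $\delta(P)\ge r/2$.* Choose $j$ with $r_j\le r/(8A)<3r_j$. By (5), any box $Q\in\mathcal Q_k$ meeting $B(P,r/4)$ has $k\le j$, so it is a union of $s_j$-bricks. No such box contains $P$. The $s_j$-brick containing $P$ lies in $B(P,r/4)$, and therefore misses $D$. Take its inscribed ball.

*Case $\delta(P)<r/2$.* Let $x_0\in E$ be nearest to $P$. By Lemma 3 and the lower ADR bound, some $x\in E\cap B(x_0,r/8)$ has $N_\varepsilon(x,r/8)\le C$. Hence $(x,r_j)$ is $\varepsilon$-flat for some $j$ with $r\lesssim r_j\le r/8$. Let $\nu$ be a unit normal to the corresponding hyperplane $H$. The two balls
$$B(x\pm2r_j\nu,\ r_j/2)\subset B(x,3r_j)\subset B(P,r)$$
lie on opposite sides of $H$. By (1), $\delta\ge(3/2-2\varepsilon)r_j\ge r_j$ on both. By Step 2, one of them misses $D$.

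### Step 4. The boundary of $D$ is ADR

Let $B=B(P,r)$, with $P\in\partial D$ and $0<r\le1$.

*Lower bound.* By Steps 1 and 3, $B$ contains two balls of the same radius $cr$, one inside $D$ and one outside. Every segment between them meets $\partial D$. So the orthogonal projection of $\partial D\cap B$ along the line of centres contains an $n$-dimensional ball of radius $cr$. Thus $H^n(\partial D\cap B)\gtrsim r^n$.

*Upper bound.* Since $\sigma(B)\lesssim r^n$, it suffices to show that $\sum_jH^n(T_j)\lesssim r^n$, where
$$T_j=\{Z\in\partial D\cap B:\ r_j\le\delta(Z)<3r_j\},\qquad j\in\mathbb Z.$$
By (5), the boxes forming $D$ are locally finite away from $E$, and each point of $T_j$ lies on the boundary of some $Q\in\mathcal Q_k$ with $r_k\approx r_j$. A ball of radius at most $4r_j$ meets boundedly many such boxes. Hence
$$H^n(T_j\cap B(Y,\rho))\lesssim\rho^n\qquad\text{for all }Y\in\mathbb R^{n+1},\ \rho\le4r_j.\tag{8}$$

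The function $\delta$ varies by at most $2r$ on $B$, so at most two of the sets $T_j$ with $r_j>r$ are nonempty. By (8), they contribute $\lesssim r^n$.

For $r_j\le r$, so that $j\ge0$, put
$$E_j=\{x\in E:\operatorname{dist}(x,T_j)<4r_j\}\subset B(P,5r).$$
The lower ADR bound, Fubini's theorem and (8) give
$$r_j^n\,H^n(T_j)\lesssim\int_{T_j}\sigma(B(Z,4r_j))\,dH^n(Z)=\int_{E_j}H^n(T_j\cap B(x,4r_j))\,d\sigma(x)\lesssim r_j^n\,\sigma(E_j).$$

We claim that *if $x\in E_j$ and $(x,r_j)$ is $\varepsilon$-flat, then $\operatorname{dist}(x,G)\approx r_j$.* Pick $Z\in T_j\cap B(x,4r_j)$. By (5), $\operatorname{dist}(x,G)\lesssim r_j$. Suppose that $|x-y|<r_j$ for some $y\in G$. Then Step 2 applies to $y_j$ and $Z$. So $\delta\ge\lambda r_j/2$ on $[y_j,Z]$, a segment of length at most $8Lr_j=Ar_j$. This segment is therefore a $j$-path, and $Z\in S_j\subset D$. This contradicts $Z\in\partial D$ and proves the claim.

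By the claim, each $x$ lies in at most $C+N_\varepsilon(x,r)$ of the sets $E_j$. Lemma 3 now gives
$$\sum_{r_j\le r}H^n(T_j)\lesssim\sum_{r_j\le r}\sigma(E_j)\le\int_{B(P,5r)}\big(C+N_\varepsilon(x,r)\big)\,d\sigma(x)\lesssim r^n.$$
Thus $D$ is chord-arc, and Theorem 2 is proved. ∎

## 5. Proof of Theorem 1

**(a)** If $\delta(X)<\operatorname{diam}E$, then $\sigma(\Delta_X)\approx\delta(X)^n$. Apply Theorem 2 to the set $F$ given by WLJ, and take $\Omega_X=D$.

**(b)** This direction is standard, and we argue as indicated in [HM]. Let $\delta(X)<\operatorname{diam}E$ and $y\in\partial\Omega_X\cap\Delta_X$, and put $d=\operatorname{diam}\Omega_X\approx\delta(X)$. Let $X_0=X$. For $k\ge1$, let $X_k$ be the centre of a corkscrew ball of $\Omega_X$ in $B(y,2^{-k}d)$. A Harnack chain with boundedly many balls gives a path in $\Omega_X$ from $X_k$ to $X_{k+1}$ of length $\lesssim2^{-k}d$, on which $\delta\ge\delta_{\Omega_X}\gtrsim2^{-k}d$. Together these paths form a carrot path from $y$ to $X$.

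If $\delta(X)\ge\operatorname{diam}E$, take $X'$ on a shortest segment from $X$ to $E$ with $\delta(X')=\frac12\operatorname{diam}E$. By the previous case, carrot paths join $X'$ to a set of measure $\gtrsim\sigma(E)$. They remain carrot paths when extended by $[X',X]$, since $\delta$ increases at unit rate along this segment. Also $E\subset B(X,3\delta(X))$. So WLJ holds, with $R+1$ in place of $R$.

Finally, suppose $\Omega$ has corkscrews. Given $x\in E$ and $0<r<\operatorname{diam}E$, let $X$ be the centre of a corkscrew ball in $B(x,r/(R+1))$. Then $\Delta_X\subset B(x,r)$, and so $\sigma(\partial\Omega_X\cap B(x,r))\gtrsim r^n$. Boundaries of chord-arc domains are UR, with controlled constants [DJ, Se]. An ADR set that shares a fixed proportion of each surface ball with a UR set, with uniform constants, is itself UR [DS]. Hence $E$ is UR. ∎

## 6. Why (b) needs corkscrews

Let $U_k$ be the union of the $4^k$ open squares of side $4^{-k}$ in the $k$-th stage of the four-corner Cantor construction in $[2k,2k+1]\times[0,1]$. Let $U=\bigcup_{k\ge0}U_k$. As noted in [HM, Appendix A], $\partial U$ is ADR but not UR. Indeed, for $4^{-k}\ll r\ll1$, every segment of length $r$ near $U_k$ contains a point at distance $\gtrsim r$ from $U$. So, for a small fixed $\varepsilon$ and large $k$, we have $N_\varepsilon(\cdot,1)\gtrsim k$ on $\partial U_k$, and the conclusion of Lemma 3 fails.

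Nevertheless, $U$ satisfies IBPCAD. If $X$ lies in one of the squares $S$, let $U_X$ be the intersection of $S$ with the open axis-parallel square of side $4\delta(X)$ centred at $X$. This is a rectangle containing $B(X,\delta(X))$, with sides between $2\delta(X)$ and $4\delta(X)$. Its boundary contains a segment of $\partial S\cap B(X,2\delta(X))$ of length $2\delta(X)$.

Connectedness does not help. Consider the connected open set
$$\Omega=\{x_3<0\}\cup(U\times\mathbb R)\subset\mathbb R^3,\qquad \partial\Omega=\big(\partial U\times[0,\infty)\big)\cup\big((\mathbb R^2\setminus U)\times\{0\}\big).$$
The doubles of the squares are disjoint, so every disc centred in $\mathbb R^2\setminus U$ has a fixed fraction of its area outside $U$. Thus $\partial\Omega$ is a union of two unbounded ADR sets, and is ADR. It is not UR: the argument above applies on $\partial U_k\times(1,2)$, since a plane contains a horizontal line through each of its points.

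To check IBPCAD with $R=3$, let $X=(X',t)\in\Omega$ and $\rho=\operatorname{dist}(X',\mathbb R^2\setminus U)$.

* If $t\ge-\rho$, then $\rho\le\delta(X)\le\sqrt2\rho$. Take $\Omega_X=U_{X'}\times(t-2\rho,t+2\rho)$. One of its side faces shares area at least $2\rho^2$ with $\Delta_X$.
* If $t<-\rho$, then $|t|\le\delta(X)\le\sqrt2|t|$. Take $\Omega_X=\big(X'+(2t,-2t)^2\big)\times(2t,0)$. Its top face contains the disc of radius $|t|$ centred at a point of $\mathbb R^2\setminus U$ nearest to $X'$, so it shares area $\gtrsim t^2$ with $\Delta_X$.
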